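\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\G}{\Gamma}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcl}{\operatorname{dcl}}
\title{Algebraic closure in hyperbolic groups:\\ a short proof of constructibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ould Houcine and Vallino proved that a torsion-free hyperbolic group is obtained from the algebraic closure of any nonabelian subgroup by finitely many amalgams and HNN-extensions along cyclic groups. We give a short proof. The splittings come from real trees, as usual. That finitely many of them suffice is deduced from the fact that finitely many lengths span a finite-dimensional vector space. We use no limit groups, shortening argument, JSJ-decomposition, equational noetherianity or accessibility theorem.
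\end{abstract}

\section{Introduction}

An element of a field is algebraic over a subfield when it lies in a finite set cut out by a polynomial over that subfield. With first-order formulas in place of polynomials, this makes sense in any group $\G$. The \emph{algebraic closure} $\acl(A)$ of a subset $A$ is the union of the finite subsets of $\G$ that are definable with parameters from $A$. The \emph{definable closure} $\dcl(A)$ is the union of the singletons among them. Both are subgroups, but nothing in the definition suggests that they are finitely generated.

Prompted by a question of Sela, Ould Houcine and Vallino \cite{OHV} studied these closures in free and hyperbolic groups. Our purpose is to give a simpler proof of their constructibility theorem.

\begin{thm}[{\cite[Theorem 1.1]{OHV}}]\label{main}
If $A$ is a nonabelian subgroup of a torsion-free hyperbolic group $\G$, then finitely many amalgamated products and HNN-extensions along cyclic subgroups lead from $\acl(A)$ to $\G$. Consequently $\acl(A)$ is finitely generated, quasiconvex and hyperbolic.
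\end{thm}

Finding one splitting is classical: a diverging sequence of endomorphisms gives an action on a real tree, to which Rips theory applies. One then passes to the vertex group containing $\acl(A)$ and starts again. The difficulty is to show that this stops. In \cite{OHV} it is overcome by combining the shortening argument, JSJ-decompositions of $\G$-limit groups, equational noetherianity and Sela's descending chain condition. Another way to stop such a process, used for quasiconvex closures in \cite[\S3.3]{KM}, is the strong accessibility theorem of Louder and Touikan \cite{LT}, which corrects \cite{DP}. Its proof rebuilds a $2$-complex at every level of a hierarchy and studies how these complexes evolve.

We use one sequence of endomorphisms and one $2$-complex for all levels. The sequence assigns a hyperreal length to each element of $\G$, and each splitting lowers the order of magnitude of the lengths. The edges of the complex have finitely many lengths, whose rational combinations exhibit only finitely many orders of magnitude. If the process were infinite, it would therefore reach a level from which on the complex detects none of the orders of magnitude that occur. Cutting the complex just once, at that level, gives a contradiction. Besides standard facts, we quote the structure theorem for actions on real trees, which \cite{OHV} also needs, and the Mayer--Vietoris inequality for the first $\ell^2$-Betti number.

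Several ideas are borrowed. Descending through orders of magnitude in a $\Lambda$-tree is the method of Guirardel \cite{Gui04}, and a descending chain of vertex groups is used for free groups in \cite[\S3]{OHV}. Finiteness of the rank of a group of lengths was proved by Gaboriau and Levitt for real trees \cite{GaL}. For free actions of finitely presented groups on $\Lambda$-trees, a reduction to finitely many orders of magnitude is due to Kharlampovich, Myasnikov and Serbin \cite{KMS}, who use the elimination process. We also use Dunwoody's tracks \cite{Dun}, the cylinders of \cite{GuL}, and an argument on free factors in the manner of Takahasi \cite{Tak}. What we believe to be new is the termination argument built on Lemma \ref{tracks}.

For completeness we also give short proofs of two further results of \cite{OHV}, the second of which answers Sela's question.

\begin{thm}[{\cite[Theorems 1.3 and 1.4]{OHV}}]\label{free}
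Let $F$ be a free group of finite rank.

$(1)$ For every nonabelian $A\le F$, the group $\dcl(A)$ is a free factor of $\acl(A)$.

$(2)$ If the rank is at least $4$, there are subgroups $A<H$ and a splitting $F=\langle H,t\mid t^{-1}ut=v\rangle$ with $\acl(A)=H$ and $\dcl(A)=A$.
\end{thm}

We do not treat the description of $\acl(A)$ as a JSJ vertex group in free groups, nor the results of \cite{OHV} on subgroups of ultrapowers. Section 2 collects the background. Theorem \ref{main} is proved in Section 3 and Theorem \ref{free} in Section 4. Statements of \cite{OHV} are numbered as in its 2011 arXiv version.

\section{Prerequisites}

Throughout, $\G$ is a torsion-free hyperbolic group, and the trivial group counts as cyclic. Recall that $\G$ is finitely presented and that its virtually abelian subgroups are cyclic. In any subgroup of $\G$, the centralizer of a nontrivial element is the unique maximal cyclic subgroup containing it, and is malnormal (see \cite[III.$\G$]{BH}).

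\subsection{Splittings \& free factors}

A group $G$ is \emph{constructible from} $H$ if there is a chain $H=G_0\le\dots\le G_n=G$ in which each $G_{j+1}$ is an amalgam $G_j*_ZL$ or an HNN-extension $G_j*_Z$ with $Z$ cyclic. Suppose that $G$ is finitely generated and acts without inversions on a simplicial tree with cyclic edge stabilizers. The convex hull of the orbit of a vertex has finitely many orbits of edges, so $G$ is constructible from the stabilizer of that vertex.

If $G$ is finitely generated and constructible from $H$, then $H$ is finitely generated. If moreover $G$ is hyperbolic, then $H$ is quasiconvex, hence hyperbolic, by repeated use of \cite[Proposition 1.2]{Bow}.

By Kurosh's theorem, a free factor of $G$ meets any subgroup $G'$ in a free factor of $G'$. With Grushko's theorem, it follows that each subgroup $B$ of a finitely generated group $G$ lies in a smallest free factor $G(B)$. We call $G$ \emph{freely indecomposable relative to} $B$ if $G(B)=G$. The group $G(B)$ always has this property.

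Write $\beta(G)\ge0$ for the first $\ell^2$-Betti number, which is finite if $G$ is finitely generated. For infinite countable groups $G,L$ and cyclic $Z$ one has
\[
\beta(G*_ZL)\ge\beta(G)+\beta(L)+1/|Z|,\qquad \beta(G*_Z)\ge\beta(G)+1/|Z|,
\]
where $1/\infty=0$ \cite[\S3.1]{PT}. We need only the following consequence.

\begin{lem}\label{betti}
Let $G\le\G$ be finitely generated and constructible from a free product of $n+1$ nontrivial groups. Then $n\le\beta(G)<\infty$. \qed
\end{lem}

\subsection{Ultrapowers \& actions on trees}

For an ordered abelian group $\Lambda$, a $\Lambda$-tree is a geodesic space with distances in $\Lambda$ in which all triangles are tripods \cite{Chi}. An \emph{arc} is a nondegenerate segment. Stabilizers of arcs and tripods are understood pointwise.

\begin{lem}\label{germ}
Let $B$ act on a $\Lambda$-tree with abelian arc stabilizers, fixing a point $o$. If $B$ preserves a nonempty convex set that misses $o$, then $B$ is abelian.
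\end{lem}

\begin{proof}
Take $x$ in the convex set. For $g\in B$ the segment $[x,gx]$ misses $o$, so $g$ fixes an initial arc of $[o,x]$. Any two elements of $B$ thus fix a common arc.
\end{proof}

So if a nonabelian subgroup of the acting group fixes $o$, it fixes no other point, and the convex hull of the orbit of $o$ is the minimal invariant subtree.

Let $X$ be a Cayley graph of $\G$; it is $\delta$-hyperbolic for some $\delta$. Denote by $o$ the identity vertex and by $|g|$ the word length. Let $\G^*$, $X^*$, $\R^*$ be the ultrapowers along a fixed nonprincipal ultrafilter on $\mathbb N$. Then $\G^*$ acts on $X^*$, a geodesic $\delta$-hyperbolic space with distances in $\R^*$.

Let $I$ be a convex subgroup of $\R^*$ containing $\R$; it is a $\Q$-subspace. Identifying the points of $X^*$ whose distance lies in $I$ gives a geodesic $0$-hyperbolic space, that is, an $\R^*/I$-tree $T_I$. If $I\subseteq I'$, the natural map $T_I\to T_{I'}$ sends segments onto segments. We keep the letters $o$ and $d$ for the base point and the distance in all these spaces. The next lemma is a familiar argument from \cite{Pau,RS}.

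\begin{lem}\label{paulin}
In the action of $\G^*$ on $T_I$, arcs have abelian stabilizers and nondegenerate tripods have trivial stabilizers.
\end{lem}

\begin{proof}
Lift the extremities of the arc or tripod to $X^*$. The stabilizer moves these lifts by amounts in $I$, while the length of the arc, or of each leg, exceeds every element of $I$. Note also that only finitely many elements of $\G^*$ move a given point by less than a given real constant.

By thinness of triangles, the stabilizer of a tripod moves a centre of the lifted triangle by at most a constant depending on $\delta$. It is thus finite, hence trivial.

An element fixing an arc acts on the middle third of the lifted geodesic as a translation by an amount in $I$, up to an error bounded in terms of $\delta$. A commutator of two such elements therefore moves the midpoint by at most a constant depending on $\delta$. So if $g,h$ fix the arc, then $[g,h^k]=[g,h^l]$ for some integers $k\ne l$, and $g$ commutes with $h^{k-l}$. As in $\G$, this forces $g$ to commute with $h$.
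\end{proof}

A \emph{transverse covering} of a real tree is an invariant family of nondegenerate closed subtrees, any two sharing at most one point, such that each arc is covered by finitely many of them. Its \emph{skeleton} has a vertex for each member $Y$, a vertex for each point $x$ lying in at least two members, and an edge $(x,Y)$ whenever $x\in Y$. The skeleton is a simplicial tree \cite[\S1.3]{Gui08}. We use the theorem of Rips and Sela in the following form, a special case of Guirardel's relative version.

\begin{thm}[{\cite[Theorem 5.1]{Gui08}}]\label{rips}
Let a finitely generated group $K$ act minimally on a real tree with no global fixed point, and be freely indecomposable relative to a subgroup that fixes a point. Assume that nondegenerate tripods have trivial stabilizers, and that an arc with nontrivial stabilizer has the same stabilizer as each of its subarcs. Then there is a transverse covering each of whose members $Y$ is a simplicial tree, a line, or of the following type: the action on $Y$ of its setwise stabilizer, modulo the kernel, is dual to an arational measured foliation on a compact $2$-orbifold. \qed
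\end{thm}

\section{Constructibility from a closed subgroup}

Call a subgroup $C\le\G$ \emph{closed} if it contains every finite subset of $\G$ defined by an existential formula with parameters from $C$. Such subgroups are called finitely existentially closed in \cite{OHV}. Since $\acl(\acl(A))=\acl(A)$, the group $\acl(A)$ is closed. So Theorem \ref{main} follows from the next statement, which also contains the more general \cite[Theorem 3.3]{OHV}.

\begin{thm}\label{general}
Let $C$ be a nonabelian closed subgroup of $\G$. Every finitely generated subgroup of $\G$ containing $C$ is constructible from $C$.
\end{thm}

We fix $C$ for the rest of the section. Closedness enters only through the following existential variant of Neumann's lemma \cite{Neu}.

\begin{lem}\label{sequence}
There are endomorphisms $h_n$ of $\G$ such that each $c\in C$ is fixed by $h_n$ for all large $n$, and $|h_n(g)|\to\infty$ for each $g\notin C$.
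\end{lem}

\begin{proof}
Call a sequence of endomorphisms \emph{admissible} if each of the conditions $h(c)=c$ (for $c\in C$) and $h(g)\neq1$ (for $g\ne1$) holds for all but finitely many of its terms. By a diagonal argument, it suffices to find, for each finite $E\subseteq\G\setminus C$, an admissible sequence sending every element of $E$ to infinity. For $E=\emptyset$ take the identity.

Suppose that $(h_n)$ works for $E$, and let $g\notin C$. After passing to a subsequence, either $|h_n(g)|\to\infty$ and we are done, or $h_n(g)$ is a constant $\gamma$. Then $\gamma\notin C$, for otherwise $h_n(\gamma^{-1}g)=1$ for large $n$. Fix finitely many admissibility conditions and a ball $D\subseteq\G$, and put $m=|E||D|+1$. Consider the assertion
\begin{quote}
there are $m$ endomorphisms that meet these conditions, send $g$ to $y$, and take $m$ distinct values at each element of $E$.
\end{quote}
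As $\G$ is finitely presented, this is an existential formula in $y$ with parameters from $C$. It holds for $\gamma\notin C$, so it has infinitely many solutions; take one outside $D$. At most $|E||D|$ of the corresponding endomorphisms send an element of $E$ into $D$. Hence one of them sends all of $E\cup\{g\}$ outside $D$. Letting the set of conditions and the ball grow gives a sequence for $E\cup\{g\}$.
\end{proof}

The $h_n$ define a homomorphism $\G\to\G^*$ that is the identity on $C$ and gives all other elements infinite length. In particular it is injective. \emph{From now on, $\G$ acts on $X^*$ and on the trees $T_I$ through this embedding.} In each $T_I$, the group $C$ fixes $o$ and arc stabilizers are cyclic.

Let $K\le\G$ be finitely generated and contain $C$ properly. Let $s\in\R^*$ be the maximum of $d(o,go)$ over a finite generating set of $K$; it is infinite. Put
\begin{align*}
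I(K)&=\{\lambda\in\R^*: |\lambda|\le ns\text{ for some integer }n\},\\
I^-(K)&=\{\lambda\in\R^*: n|\lambda|\le s\text{ for all integers }n\},\\
K^-&=\{g\in K: d(o,go)\in I^-(K)\}.
\end{align*}
Then $d(o,go)\in I(K)$ for all $g\in K$, and $C\le K^-<K$. The next lemma is the usual application of Rips theory; see \cite{Fio} for much more general statements.

\begin{lem}\label{step}
If $K$ is freely indecomposable relative to $C$, then $K$ is constructible from $K^-$.
\end{lem}

\begin{proof}
Since $I(K)/I^-(K)\cong\R$, the convex hull $R$ of $Ko$ in $T_{I^-(K)}$ is a real tree, in which $o$ has stabilizer $K^-$. By Lemma \ref{germ} the action is minimal and has no global fixed point. Tripod stabilizers are trivial. Suppose that $g\ne1$ fixes an arc and that $h$ fixes a subarc. Then $h$ commutes with $g$, so it preserves the fixed set of $g$. That set is an interval, since it contains no tripod, so $h$ fixes it pointwise. Thus Theorem \ref{rips} applies. Replace each simplicial member of the covering by its edges.

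For a member $Y$ and a point $x\in Y$, the subgroup preserving both is cyclic. Indeed, if $Y$ contains no tripod, a subgroup of index at most two fixes $Y$ pointwise. Otherwise the stabilizer of $Y$ acts faithfully and is torsion-free, so the orbifold is a surface, and point stabilizers in $Y$ are trivial or boundary subgroups.

The skeleton therefore has cyclic edge stabilizers. The point $o$ lies in at least two members, since $C$ cannot preserve a member containing $o$. So $o$ is a vertex of the skeleton, with stabilizer $K^-$.
\end{proof}

We can now describe the construction. Given a finitely generated $K$ with $C\le K\le\G$, define
\[
K_0=K(C),\qquad K_{i+1}=K_i^-(C)\quad\text{as long as }K_i\neq C.
\]
By Lemma \ref{step} and induction, each $K_i$ is finitely generated and freely indecomposable relative to $C$, and $K$ is constructible from it. We must show that $K_i=C$ for some $i$.

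\emph{In the next three lemmas we assume that the sequence $(K_i)$ is infinite.} Since $C$ is not yet known to be finitely generated, we first find a substitute for it.

\begin{lem}\label{finite}
There is a finitely generated nonabelian $B\le C$ relative to which every $K_i$ is freely indecomposable.
\end{lem}

\begin{proof}
Suppose not, and let $B\le C$ be finitely generated and nonabelian. Choose $i$ with $K_i(B)\ne K_i$. As $K_i(C)=K_i$, there is $c\in C\setminus K_i(B)$; put $B'=\langle B,c\rangle$. For $j\ge i$, Kurosh's theorem gives $K_j(B)\le K_i(B)$, so $K_j(B)$ is a proper free factor of $K_j(B')$. Repeating this $n$ times, we find that some $K_j$ has a strictly increasing chain of $n+1$ nontrivial free factors. It is then a free product of $n+1$ nontrivial groups. For $n>\beta(K)$ this contradicts Lemma \ref{betti}.
\end{proof}

Fix such a $B$. The convex subgroups $I_i=I(K_i)$ decrease strictly, because $I_{i+1}\subseteq I^-(K_i)$. Put
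\[
J=\bigcap_iI_i,\qquad\Lambda=\R^*/J,\qquad\Lambda_i=I_i/J,\qquad T=T_J.
\]
In $T$ we have $d(o,go)\in\Lambda_i$ for $g\in K_i$, and no $K_i$ fixes $o$. The $\Lambda_i$ form a decreasing chain of $\Q$-subspaces with zero intersection. Hence:
\begin{equation}\label{dim}
\text{if $W\subseteq\Lambda$ is a finite-dimensional subspace, then $W\cap\Lambda_i=0$ for large $i$.}\tag{$*$}
\end{equation}
We shall apply \eqref{dim} twice. The first application is the heart of the proof.

\begin{lem}\label{tracks}
Some $K_N$ acts without inversions on a simplicial tree $S$ in such a way that edge stabilizers are cyclic, $B$ fixes a vertex, and every noncyclic vertex stabilizer fixes a point of $T$.
\end{lem}

\begin{proof}
Let $P$ be the simplicial complex whose simplices are the subsets of $\G$ with at most three elements and word diameter at most $r$. Take $r$ so large that $P$ is simply connected and $B$ is generated by elements of word length at most $r$. Send each vertex $g$ to $go\in T$. For a simplex $\sigma$, let $[\sigma]$ be the convex hull of the images of its vertices.

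Let $W\subseteq\Lambda$ be the $\Q$-span of the finitely many numbers $d(o,go)$ with $|g|\le r$. It contains the length of $[\sigma]$ when $\sigma$ is an edge. When $\sigma$ is a triangle, it therefore contains the lengths of the three legs of the possibly degenerate tripod $[\sigma]$. By \eqref{dim}, choose $N$ with
\[
W\cap\Lambda_N=0.
\]
The set $U=\{x\in T:d(o,x)\in\Lambda_N\}$ is convex and $K_N$-invariant. All stabilizers below are taken in $K_N$.

\smallskip
\emph{Directions.} Declare $x,x'\in T\setminus U$ equivalent if $[x,x']$ misses $U$, and call the classes \emph{directions}. The set $U$ is the preimage of $o$ under $T\to T_{I_N}$, so each direction maps to a convex set missing $o$. Since $K_N$ fixes $o$ in $T_{I_N}$, Lemma \ref{germ} shows that the stabilizer of a direction is cyclic.

\smallskip
\emph{The tree.} The simplices $\sigma$ with $[\sigma]\cap U=\emptyset$ form a $K_N$-invariant subcomplex $P_0$. Let $S$ be the bipartite graph whose vertices are the components of $P_0$ and the components of $P\setminus P_0$, two of them being joined when the first meets the closure of the second. This is the graph dual to the tracks bounding a regular neighbourhood of $P_0$. As $P$ is simply connected, each track separates, and $S$ is a tree.

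The vertices of a component of $P_0$ are sent into a single direction, so its stabilizer is cyclic. Hence so are all edge stabilizers of $S$. For each chosen generator $b$ of $B$, the edge $\{1,b\}$ is sent to $o\in U$. So $B$ preserves the component of $P\setminus P_0$ containing $1$.

\smallskip
\emph{Marked points.} It remains to consider the stabilizer of a component $Y$ of $P\setminus P_0$. It is a union of open simplices, any two of which are linked by a chain of face relations within $Y$. For $\sigma$ in $Y$, call a point of $[\sigma]\cap U$ \emph{marked} if its distance to the image of one vertex of $\sigma$, or equivalently of every vertex, lies in $W$. The distance between two marked points of $\sigma$ lies in $W\cap\Lambda_N=0$. So \emph{each simplex has at most one marked point}.

Let $\sigma$ be a face of $\tau$, both in $Y$. A marked point of $\sigma$ is marked for $\tau$. Conversely, let $q$ be marked for $\tau$. Its projection to $[\sigma]$ lies in $U$, because $U$ is convex and meets $[\sigma]$. This projection is $q$ itself, the image of a vertex, or the centre of $[\tau]$, so it is marked for $\sigma$. Therefore either all simplices of $Y$ have the same marked point, or none of them has any.

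In the first case the stabilizer of $Y$ fixes that point. In the second case, no simplex of $Y$ has the image of a vertex, or the centre of its tripod, in $U$. Thus $U$ cuts each $[\sigma]$ in the interior of a segment or of a single leg, and the vertices of $\sigma$ are sent to exactly two directions. This pair of directions is unchanged along face relations in $Y$, so it is preserved by the stabilizer of $Y$. That stabilizer is then virtually cyclic, hence cyclic.
\end{proof}

\begin{lem}\label{cylinders}
The numbers $d(o,go)\in\Lambda$, for $g\in K_N$, span a finite-dimensional subspace.
\end{lem}

\begin{proof}
Let $v_0$ be the vertex of $S$ fixed by $B$, and replace $S$ by the convex hull of its orbit. There are now finitely many orbits of edges, and the action is minimal by Lemma \ref{germ}. As $K_N$ is freely indecomposable relative to $B$, no edge has trivial stabilizer.

For a maximal cyclic subgroup $Z$ of $K_N$, let the \emph{cylinder} $S_Z$ be the union of the edges whose stabilizer lies in $Z$. Each edge lies in exactly one cylinder. A cylinder is a subtree, because any two of its edges, and hence the path between them, are fixed by a common nontrivial element. It is also finite. Indeed, if $e$ and $ge$ lie in $S_Z$ then $g\in Z$ by malnormality, so $S_Z$ has finitely many $Z$-orbits of edges; and these are finite, since edge stabilizers have finite index in $Z$.

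If a vertex $v$ has noncyclic stabilizer, this stabilizer fixes a unique point $p_v\in T$. We have $p_{gv}=gp_v$ and $p_{v_0}=o$. There are finitely many orbits of cylinders, so the distances $d(p_v,p_w)$, for such vertices $v,w$ in a common cylinder, form a finite set $\Delta$.

Let $g\in K_N$. Cut the path from $v_0$ to $gv_0$ at the vertices where it changes cylinder. We get subpaths $[v_{j-1},v_j]\subseteq S_{Z_j}$ for $1\le j\le k$, with $v_k=gv_0$ and the $Z_j$ pairwise distinct. Each $v_j$ has noncyclic stabilizer, and the segment $[p_{v_{j-1}},p_{v_j}]$ is fixed by a nontrivial element of $Z_j$. Since arc stabilizers in $T$ are cyclic, no two of these segments share an arc. Their concatenation is therefore the segment $[o,go]$, and $d(o,go)$ is a sum of elements of $\Delta$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{general}.}
Suppose that the sequence $(K_i)$ is infinite, and apply \eqref{dim} to the subspace given by Lemma \ref{cylinders}. For large $i\ge N$ we get $d(o,go)=0$ in $T$ for all $g\in K_i$. But no $K_i$ fixes $o$. Hence the sequence ends with $K_i=C$, and $K$ is constructible from $C$. \qed

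\section{The two closures in free groups}

This section is not needed for Theorem \ref{main}. The reasoning for (1), the example in (2) and the automorphisms used are those of \cite[\S5]{OHV}. Our only real change is to solve the equation in (2) directly in a basis of $F$.

\medskip
\noindent\textbf{Proof of Theorem \ref{free}.}
(1) Take a sufficiently saturated and homogeneous elementary extension of $F$. Its automorphisms fixing $A$ pointwise act on $\acl(A)$ with finite orbits and with fixed subgroup $\dcl(A)$. Since $\acl(A)$ is finitely generated, they induce a finite group of automorphisms of it. An automorphism of finite order of a finitely generated free group has a free factor as its fixed subgroup \cite{DS}, and a finite intersection of free factors is a free factor.

(2) Let $A_0\cup\{a,b,y,t\}$ be a basis of $F$, and put
\[
w(z)=azbzaz^{-1}bz^{-1},\quad v=w(y),\quad u=tvt^{-1},\quad A=\langle A_0,a,b,u\rangle,\quad H=\langle A,y\rangle.
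\]
By a Tietze transformation, $H$ is free on $A_0,a,b,u,y$ and $F=\langle H,t\mid t^{-1}ut=v\rangle$.

Suppose that $w(z)$ is conjugate to $u$, and hence to $v$. Then $z\notin\langle a,b\rangle$. Write the reduced word $z$ as $prq$, where $p,q\in\langle a,b\rangle$ and $r$ begins and ends with letters other than $a^{\pm1},b^{\pm1}$. Then $w(z)$ is conjugate to
\[
(p^{-1}ap)\,r\,(qbp)\,r\,(qaq^{-1})\,r^{-1}\,(p^{-1}bq^{-1})\,r^{-1}.
\]
If one of the second and fourth brackets is trivial, the other equals $qb^2q^{-1}$. As the reduced form of $r^{\pm2}$ begins and ends like $r^{\pm1}$, the cyclically reduced word then contains $b^2$, whereas $v$ does not. So all brackets are nontrivial, and there is no cancellation between the eight factors. Since $v$ has length eight, each factor is a single letter. This gives $r=y^{\pm1}$, then $p,q\in\langle a\rangle$, and then $p=q=1$. Thus the formula ``$w(z)$ is conjugate to $u$'' holds for $y$ and has at most two solutions. Hence $H\le\acl(A)$.

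The subgroups $\langle u\rangle$ and $\langle v\rangle$ are maximal cyclic and nonconjugate in $H$. By Britton's lemma, for $n\neq0$ the automorphism that is the identity on $H$ and sends $t$ to $u^nt$ fixes nothing outside $H$. So elements outside $H$ have infinite orbits, and $\acl(A)=H$.

Finally, $w(y^{-1})=eve^{-1}$ with $e=ay^{-1}by^{-1}$. Consider the automorphism given by $y\mapsto y^{-1}$ and $t\mapsto te^{-1}$ and fixing the rest of the basis. It fixes $A$ pointwise, and it moves every other element of $H=A*\langle y\rangle$. Hence $\dcl(A)=A$. \qed

\end{document}
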